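\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\bcd}{bcd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Bounded cohomology of profinite groups]{Bounded-cohomological dimension\\ of products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

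\begin{document}

\begin{abstract}
We show that a product of finite groups can have infinite
bounded-cohomological dimension. In fact, the bounded cohomology of the
abstract group $\prod_p \SL_d(\F_p)$ contains isometrically the
continuous bounded cohomology of every finite power of $\SL_d(\C)$.
For compact $p$-adic Lie groups, and for profinite completions of
finitely generated linear groups in characteristic zero, we prove an
alternative: the group is virtually solvable, or its bounded cohomology
has the largest possible dimension in every positive degree divisible
by~$3$. We also show that the simplicial volume of a closed hyperbolic
$3$-manifold survives in the profinite completion of its fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{bounded-cohomological dimension} $\bcd G$ of a group~$G$ is
the supremum of the degrees~$n$ with $H^n_b(G;\R)\neq 0$. L\"oh~\cite{loeh}
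studied this invariant from both ends. She proved that mitotic groups are
\emph{boundedly acyclic}, i.e., have $\bcd = 0$, and that an infinite
product has $\bcd=\infty$ if all factors have non-trivial bounded
cohomology in degree~$2$.

Both results have since been taken much further. Binate groups are
boundedly acyclic~\cite{fflm}, and so are lamplighter groups and
Thompson's group~$F$~\cite{monodlamp}. At the other end, Monod and
Zhou~\cite{mz} showed that epimorphisms induce injections in bounded
cohomology, and deduced that non-abelian free groups have $\bcd=\infty$.

Infinite products of boundedly acyclic groups lie between these two lines
of work. Products of binate groups are binate and hence boundedly acyclic,
whereas products of finite groups in general are not
amenable~\cite[Section~3.1]{fflm}. We ask whether bounded cohomology with
trivial coefficients notices this loss of amenability. For profinite
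groups, \emph{continuous} bounded cohomology vanishes in positive degrees
by compactness. We will see that the underlying abstract groups behave in
the opposite way.

Throughout, $H_b^*$, $H_*$ and $\bcd$ refer to abstract groups, and
coefficients are real unless specified. We write $\cc:=|\R|$. If
$|G|\le\cc$, then $\dim H^n_b(G)\le 2^\cc$ for all~$n$, by counting cochains.

\begin{defi}[volume-rich group]
A group~$G$ is \emph{volume-rich} if there is a family
$(\varphi_i)_{i\in I}$ in $H^3_b(G)$, indexed by a totally ordered set of
cardinality~$2^\cc$, such that every non-trivial linear combination of the products
\[ \varphi_{i_1}\cup\dots\cup\varphi_{i_m},\qquad i_1<\dots<i_m, \]
has positive semi-norm, for each $m\ge 1$.
\end{defi}

A volume-rich group has $\bcd=\infty$. If its cardinality is at most~$\cc$,
then its bounded cohomology has dimension exactly~$2^\cc$ in the degrees
$3,6,9,\dots$.

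\subsection*{Products of finite groups}

Taken together, the finite special linear groups remember the continuous
bounded cohomology~$H^*_{cb}$ of the complex ones.

\begin{thm}[finite and complex special linear groups]\label{thm:sl}
Let $d\ge 2$. Let $P$ be $\prod_{p\in S}\SL_d(\F_p)$ for an infinite
set~$S$ of primes, or an open subgroup of $\SL_d(\Z_p)$ for a prime~$p$.
\begin{enumerate}
\item For every $m\ge1$ there is a homomorphism $P\to\SL_d(\C)^m$ that
induces an isometric injection of algebras
$H^*_{cb}(\SL_d(\C)^m)\to H^*_b(P)$.
\item The group $P$ is volume-rich. In particular, $\bcd P=\infty$.
\end{enumerate}
\end{thm}

\begin{cor}[the product of all finite groups]\label{cor:all}
Let $P$ be the product of all finite groups, or of all finite $p$-groups
for a prime~$p$, with one factor for each isomorphism type. Then
$H^n_b(P)\neq0$ for $n\in\{3,5,6\}$ and for all $n\ge 8$.
\end{cor}

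\begin{exa}
The countable group $A:=\bigoplus_p\SL_2(\F_p)$ is locally finite, so
$\bcd A=0$. Its power $A^\N$ retracts onto $\prod_p\SL_2(\F_p)$, so
$\bcd A^\N=\infty$. Thus, bounded acyclicity does not pass to countable
powers, even for locally finite groups.
\end{exa}

\subsection*{An alternative for profinite groups}

For two natural classes of profinite groups we determine the
bounded-cohomological dimension completely. The answer can be read off in degree~$3$.

\begin{thm}[solvable or volume-rich]\label{thm:alt}
Let $P$ be a compact $p$-adic Lie group, or the profinite completion of a
finitely generated group that is linear over a field of
characteristic~$0$. Then the following are equivalent:
\begin{enumerate}
\item The group $P$ is virtually solvable.
\item We have $\bcd P=0$.
\item We have $\bcd P<\infty$.
\item We have $H^3_b(P)=0$.
\item The group $P$ is not volume-rich.
\end{enumerate}
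\end{thm}

\begin{exa}
The proof only needs a suitable quotient (Proposition~\ref{prop:padic}).
It applies to $\widehat\Gamma$ whenever $\Gamma$ is finitely generated and
has a linear representation in characteristic~$0$ whose image is not
virtually solvable. It also shows that free profinite groups and free
pro-$p$ groups of rank at least~$2$ are volume-rich. Indeed, the two
elementary matrices with off-diagonal entry~$p$ generate a free group of
rank~$2$, whose closure in $\SL_2(\Z_p)$ is a pro-$p$ group.
\end{exa}

\subsection*{Simplicial volume}

The classes that we construct come from hyperbolic volume. This has
consequences for the simplicial volume $\|M\|$, i.e., the
$\ell^1$-semi-norm of the fundamental class~\cite{vbc}. The second part of
the next theorem is a statement about finite groups only. Although the
fundamental class dies in every finite quotient, chains with a bounded
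number of simplices cannot even lower its norm in all of them.

\begin{thm}[simplicial volume and completions]\label{thm:sv}
Let $M$ be an oriented closed connected hyperbolic $3$-manifold, let
$\Gamma:=\pi_1(M)$, and let $z$ be a cycle in the bar complex
$C_*(\Gamma)$ that represents the fundamental class.
\begin{enumerate}
\item The image of $[z]$ in $H_3(\widehat\Gamma)$ has $\ell^1$-semi-norm $\|M\|$.
\item For every $C\in\N$ there is an epimorphism $q\colon\Gamma\to Q$ onto
a finite group such that $\|q_*z+\partial b\|_1\ge\|M\|$ for all chains
$b\in C_4(Q)$ that involve at most $C$ simplices.
\item For infinitely many primes~$p$ there is a finite covering $M_p\to M$
such that $\|N\|\ge\|M_p\|$ for all oriented closed $3$-manifolds~$N$ that
are $\F_p$-homology cobordant to~$M_p$.
\end{enumerate}
\end{thm}

\subsection*{Earlier work and limitations}

We use discontinuous embeddings of~$\Q_p$, and of ultraproducts of finite
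fields, into~$\C$. Such embeddings are a classical tool, as is twisting the
volume class by field automorphisms. Jardine~\cite{jardine} applied
ultraproducts of fields to the ordinary cohomology of algebraic groups made
discrete. The last part of Theorem~\ref{thm:sv} is close in spirit to
Reznikov's use of volumes of representations~\cite{reznikov}.
Farre~\cite{farre} proved that the bounded volume class of a dense
representation into $\mathrm{PSL}_2(\C)$ has maximal norm. We need the
corresponding statement in all degrees, which is a short consequence of the
theorem of Monod and Zhou. The new step is to map a single profinite group
densely into arbitrarily large powers of a complex Lie group, and to draw
the consequences for bounded cohomology. A different question, whether
$\widehat\Gamma$ determines $H^*_b(\Gamma)$, was answered negatively by
Echtler and Kammeyer~\cite{ek}.

Our results fall short of determining $\bcd$ for all profinite groups: the
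method needs a representation in characteristic~$0$. We also obtain no
classes in the degrees $2$, $4$ and~$7$.

\begin{question}
Does $H^2_b(P)$ vanish for every profinite group~$P$? Is the product of all
finite alternating groups boundedly acyclic?
\end{question}

\subsection*{Organisation of this article}

Section~\ref{sec:bc} collects the cohomological tools. In
Section~\ref{sec:dense} we construct homomorphisms with dense image.
Theorem~\ref{thm:sl}, Corollary~\ref{cor:all} and Theorem~\ref{thm:alt} are
proved in Section~\ref{sec:large}, and Theorem~\ref{thm:sv} is proved in
Section~\ref{sec:sv}.

\section{Bounded cohomology of dense subgroups}\label{sec:bc}

We compute $H^*_b(G)$ from the complex $C^n_b(G)=\ell^\infty(G^n)$ with the
inhomogeneous coboundary operator. For a Lie group~$L$, continuous cochains
give $H^*_c(L)$ and continuous bounded cochains give $H^*_{cb}(L)$. The
supremum norm induces the semi-norms. By a \emph{complex semisimple group}
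we mean the group of complex points of a connected semisimple linear
algebraic group, with its Lie group topology.

\subsection{Epimorphisms and dense homomorphisms}

\begin{thm}[{Monod--Zhou~\cite[Theorems D and D$'$]{mz}}]\label{thm:mz}
An epimorphism $G\to Q$ of groups induces an isometric injection
$H^n_b(Q)\to H^n_b(G)$ in every degree~$n$.
\end{thm}

Every complex semisimple group~$L$ has a cocompact
lattice~$\Lambda$~\cite{borel}. Integration over $L/\Lambda$ shows that the
restriction $H^n_{cb}(L)\to H^n_b(\Lambda)$ is an isometric
injection~\cite[Proposition~8.6.2]{monod}, and likewise that
$H^n_c(L)\to H^n(\Lambda)$ is injective.

\begin{prop}[dense homomorphisms]\label{prop:dense}
Let $L$ be a complex semisimple group, let $G$ be a group, and let
$\rho\colon G\to L$ be a homomorphism with dense image. Then
$\rho^*\colon H^*_{cb}(L)\to H^*_b(G)$ is an isometric injection. If
$\varphi\in H^n_{cb}(L)$ has non-zero image in $H^n_c(L)$, then
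$\rho^*\varphi$ has positive semi-norm.
\end{prop}

\begin{proof}
Let $E\subset G^\N$ be the subgroup of all sequences $(g_j)_j$ for which
$(\rho(g_j))_j$ converges in~$L$. Taking the limit is a homomorphism
$\lambda\colon E\to L$, which is surjective by density. Choose a
non-principal ultrafilter~$\omega$ on~$\N$ and define
$T\colon C^n_b(G)\to C^n_b(E)$ by
\[ (Tf)(x^1,\dots,x^n):=\lim_{j\to\omega}f(x^1_j,\dots,x^n_j). \]
This is a cochain map of norm at most~$1$. If $c$ is a continuous bounded
cochain on~$L$, then $T\rho^*c=\lambda^*c$. Hence, $H^*(T)\circ\rho^*$ is the composition
\[ H^*_{cb}(L)\longrightarrow H^*_b(L)\stackrel{\lambda^*}{\longrightarrow}H^*_b(E). \]
The first map is an isometric injection, because the restriction to a
cocompact lattice~$\Lambda$ factors through it. The second is one by
Theorem~\ref{thm:mz}. Neither $\rho^*$ nor $H^*(T)$ increases semi-norms,
so $\rho^*$ is an isometric injection.

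If $\varphi$ is non-zero in $H^n_c(L)$, then it is non-zero in
$H^n(\Lambda)$. Thus it evaluates non-trivially on a cycle of~$\Lambda$,
which forces $\|\varphi\|>0$.
\end{proof}

\subsection{Borel classes}\label{subsec:borel}

The van Est isomorphism identifies the continuous cohomology of
$\GL_N(\C)$, or of a complex semisimple group, with the algebra of
invariant forms on the associated symmetric space. For $\GL_N(\C)$, the
tangent space at the base point consists of the Hermitian matrices. The
\emph{Borel class} in degree~$3$ corresponds, up to a non-zero factor, to the form
\[ (X,Y,Z)\longmapsto \sqrt{-1}\cdot\tr\bigl(X\cdot[Y,Z]\bigr). \]
It is the image of a class $\beta\in H^3_{cb}(\GL_N(\C))$, by work of
Goncharov and of Bucher, Burger and Iozzi~\cite{goncharov93,bbi}.

\begin{lem}\label{lem:borel}
Let $L\subset\GL_N(\C)$ be a non-trivial complex semisimple algebraic
subgroup and let $r\ge1$. Let $\beta_1,\dots,\beta_r\in H^3_{cb}(L^r)$ be
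the pull-backs of~$\beta$ along the projections. Then the products
$\beta_{j_1}\cup\dots\cup\beta_{j_m}$ with $j_1<\dots<j_m$ are linearly
independent in $H^*_c(L^r)$.
\end{lem}

\begin{proof}
After conjugation, a maximal compact subgroup of~$L$ consists of unitary
matrices. Let $\mathfrak k$ be its Lie algebra. The tangent space of the
symmetric space of~$L$ is then $\sqrt{-1}\cdot\mathfrak k$, and the above
form restricts to $(A,B,C)\mapsto\tr(A\cdot[B,C])$ on~$\mathfrak k$. As
$\mathfrak k$ is not abelian, there are $B,C\in\mathfrak k$ with
$A:=[B,C]\ne0$. Since $A$ is skew-Hermitian, $\tr(A^2)<0$. Hence the
restricted form is non-zero.

The products in question correspond to wedge products of non-zero forms on
distinct factors. They are non-zero and have pairwise different
multi-degrees, so they are linearly independent.
\end{proof}

For Corollary~\ref{cor:all} only, we will also use that the map
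$H^5_{cb}(\SL_3(\C))\to H^5_c(\SL_3(\C))$ is non-zero. This is due to
Goncharov~\cite{goncharov95}, who represented the Borel class of degree~$5$
by a measurable cocycle that is a finite linear combination of values of
the bounded single-valued trilogarithm. Bounded measurable cocycles define
classes in~$H^*_{cb}$~\cite{monod}.

\section{Dense homomorphisms from field embeddings}\label{sec:dense}

In this section, $k$ is a countable field of characteristic~$0$ and
$\G\subset\GL_N$ is a connected algebraic group over~$k$ of dimension $e\ge1$.

\subsection{Generic families}

\begin{defi}[generic family]
Let $K$ be an extension field of~$k$. A family $(g_j)_{j\in J}$ in $\G(K)$
is \emph{generic} if for every finite subset $J_0\subset J$ the matrix
entries of the $g_j$ with $j\in J_0$ generate a field of transcendence
degree $e\cdot|J_0|$ over~$k$.
\end{defi}

The variety $\G^{J_0}$ is irreducible of dimension $e\cdot|J_0|$. So
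genericity says that the polynomial relations over~$k$ between the entries
are exactly those that hold on all of~$\G^{J_0}$. Consequently, if
$(g_j)_{j\in J}$ and $(g'_j)_{j\in J}$ are generic families, possibly over
different extension fields, then $g_j\mapsto g'_j$ defines a
$k$-isomorphism between the fields generated by their entries.

\begin{lem}[existence of generic families]\label{lem:generic}
Let $J$ be a set with $|J|=\cc$, and let $K$ be an extension field of~$k$.
\begin{enumerate}
\item If $K$ is $\Q_p$ or~$\C$ and $(V_j)_{j\in J}$ are non-empty open
subsets of $\G(K)$, then there is a generic family $(g_j)_{j\in J}$ with
$g_j\in V_j$ for all~$j$.
\item If $|K|=\cc$ and $\G=\SL_d$, then $\G(K)$ contains a generic family indexed by~$J$.
\end{enumerate}
\end{lem}

\begin{proof}
Well-order $J$ so that each element has fewer than $\cc$ predecessors. We
choose the $g_j$ recursively. At stage~$j$, the entries chosen so far
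generate a field $k_j\supset k$ with $|k_j|<\cc$. It suffices to find~$g_j$
having $e$ entries that are algebraically independent over~$k_j$.

Fewer than $\cc$ elements of~$K$ are algebraic over any given subfield of
cardinality less than~$\cc$. Therefore, every product of $e$ subsets of~$K$
of cardinality~$\cc$ contains a tuple that is algebraically independent over~$k_j$.

In the first case, $\G(K)$ is a $K$-analytic submanifold of dimension~$e$
of the space of matrices. Near any point of~$V_j$, suitable $e$ matrix
entries form a chart. The image of~$V_j$ in this chart contains a product
of $e$ open balls, and the observation applies.

In the second case, we choose the $e=d^2-1$ entries other than the lower
right one to be algebraically independent over~$k_j$. The cofactor of the
remaining entry is then non-zero, so we can choose this entry to make the determinant~$1$.
\end{proof}

\subsection{Independent embeddings}

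We fix an embedding $k\subset\C$ and put $L:=\G(\C)$. A $k$-embedding
$\iota\colon K\to\C$ induces a homomorphism $\GL_N(K)\to\GL_N(\C)$ that
maps $\G(K)$ into~$L$; we denote it by~$\iota$ as well.

\begin{prop}[independent embeddings]\label{prop:emb}
Let $K$ be an extension field of~$k$ with $|K|\le\cc$. Let $U\subset\G(K)$
be a subgroup that contains a generic family of cardinality~$\cc$. Then
there is a family $(\iota_i)_{i\in I}$ of $k$-embeddings $K\to\C$ with
$|I|=2^\cc$ such that
\[ (\iota_{i_1},\dots,\iota_{i_r})\colon U\longrightarrow L^r \]
has dense image for all $r\ge1$ and all pairwise distinct $i_1,\dots,i_r\in I$.
\end{prop}

\begin{proof}
We start with Hausdorff's construction of independent functions. Let $I$ be
the power set of~$\R$. Let $J$ be the set of pairs $(A,h)$, where
$A\subset\R$ is finite and $h$ is a map from the power set of~$A$ to~$\N$.
Then $|J|=\cc$. For $i\in I$ we define
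\[ f_i\colon J\longrightarrow\N,\qquad f_i(A,h):=h(i\cap A). \]
Given pairwise distinct $i_1,\dots,i_r\in I$, there is a finite set~$A$ for
which the sets $i_1\cap A,\dots,i_r\cap A$ are pairwise distinct. As $h$ is arbitrary,
\begin{equation}\label{eq:onto}
(f_{i_1},\dots,f_{i_r})\colon J\longrightarrow\N^r\quad\text{is surjective.}
\end{equation}

Let $(V_n)_{n\in\N}$ be a basis of the topology of~$L$ consisting of
non-empty sets. Lemma~\ref{lem:generic} provides a generic family
$(z_{j,n})_{(j,n)\in J\times\N}$ in~$L$ with $z_{j,n}\in V_n$. By
assumption, there is a generic family $(u_j)_{j\in J}$ in~$U$. Let
$K_0\subset K$ be the field generated by its entries over~$k$.

Let $i\in I$. The subfamily $(z_{j,f_i(j)})_{j\in J}$ is generic, so there
is a $k$-embedding $K_0\to\C$ with
\[ u_j\longmapsto z_{j,f_i(j)}\qquad\text{for all $j\in J$}. \]
The unused points $z_{j,n}$ with $n\ne f_i(j)$ show that $\C$ has
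transcendence degree~$\cc$ over the image. The transcendence degree of~$K$
over~$K_0$ is at most~$\cc$, and $\C$ is algebraically closed. Hence the
embedding extends to an embedding $\iota_i\colon K\to\C$.

Finally, let $i_1,\dots,i_r\in I$ be pairwise distinct and let
$n_1,\dots,n_r\in\N$. By~\eqref{eq:onto} there is a $j\in J$ with
$f_{i_s}(j)=n_s$ for all~$s$. Then
\[ \bigl(\iota_{i_1}(u_j),\dots,\iota_{i_r}(u_j)\bigr)\in V_{n_1}\times\dots\times V_{n_r}. \]
So the image of~$U$ meets every non-empty open subset of~$L^r$.
\end{proof}

\section{Profinite groups with large bounded cohomology}\label{sec:large}

\subsection{A criterion for volume-richness}

In the following criterion the image of~$\rho$ need not lie in~$\G(K)$.
This takes care of finite extensions.

\begin{prop}\label{prop:crit}
Let $k\subset K$ be fields of characteristic~$0$ with $k$ countable and
$|K|\le\cc$. Let $\G\subset\GL_N$ be a non-trivial connected semisimple
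group over~$k$. Let $P$ be a group and let $\rho\colon P\to\GL_N(K)$ be a
homomorphism such that $U:=\rho(P)\cap\G(K)$ contains a generic family of
cardinality~$\cc$. Then $P$ is volume-rich.
\end{prop}

\begin{proof}
Let $(\iota_i)_{i\in I}$ be as in Proposition~\ref{prop:emb}, order~$I$ totally, and put
\[ \varphi_i:=(\iota_i\circ\rho)^*\beta\in H^3_b(P). \]
Let $\psi\in H^{3m}_b(P)$ be a non-trivial linear combination of $m$-fold
products of these classes with increasing indices. Let $i_1<\dots<i_r$ be
the indices that occur. On the subgroup $P_0:=\rho^{-1}(U)$, the homomorphism
\[ \sigma:=(\iota_{i_1},\dots,\iota_{i_r})\circ\rho\colon P_0\longrightarrow L^r \]
has dense image, where $L=\G(\C)$. We have $\psi|_{P_0}=\sigma^*\theta$,
where $\theta\in H^{3m}_{cb}(L^r)$ is the corresponding linear combination
of products of $\beta_1,\dots,\beta_r$. By Lemma~\ref{lem:borel}, the
class~$\theta$ is non-zero in continuous cohomology.
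Proposition~\ref{prop:dense} therefore gives
$\|\psi\|\ge\|\sigma^*\theta\|>0$.
\end{proof}

\subsection{Special linear groups}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
We take $k=\Q$ and $\G=\SL_d$. We first find a field~$K$ of
characteristic~$0$ and cardinality~$\cc$ and a homomorphism
$\rho\colon P\to\SL_d(K)$ whose image contains a generic family of cardinality~$\cc$.

If $P$ is open in $\SL_d(\Z_p)$, then the inclusion into $\SL_d(\Q_p)$ has
this property, by the first part of Lemma~\ref{lem:generic}.

If $P=\prod_{p\in S}\SL_d(\F_p)$, then let $K$ be the ultraproduct of the
fields $(\F_p)_{p\in S}$ along a non-principal ultrafilter~$\omega$. This
field has characteristic~$0$. It has cardinality~$\cc$, as does every
infinite ultraproduct of countably many finite sets. The natural
homomorphism $\rho\colon P\to\SL_d(K)$ is surjective: a sequence of
matrices representing an element of $\SL_d(K)$ has determinant~$1$ for
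$\omega$-almost all~$p$, and we may replace its other terms by the
identity. So the second part of Lemma~\ref{lem:generic} applies.

In both cases, Proposition~\ref{prop:emb} yields homomorphisms
$P\to\SL_d(\C)^m$ with dense image. The first assertion now follows from
Proposition~\ref{prop:dense} and the second from Proposition~\ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Each of the given degrees can be written as $n=3a+5b$ with $a,b\ge0$.
Consider the cross-product of $a$ bounded Borel classes of degree~$3$ and
$b$ bounded Borel classes of degree~$5$ (Section~\ref{subsec:borel}). This
class in $H^n_{cb}(\SL_3(\C)^{a+b})$ is non-zero, because the corresponding
invariant form is non-zero. By Theorem~\ref{thm:sl}, the group $H^n_b$ is
non-zero both for the product of the groups $\SL_3(\F_\ell)$ over all
primes~$\ell$ and for the pro-$p$ group~$U_1$, where
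\[ U_j:=\ker\bigl(\SL_3(\Z_p)\to\SL_3(\Z/p^j)\bigr). \]
The former is a direct factor of the product of all finite groups.

The group $\prod_{j\ge1}U_1/U_j$ is a direct factor of the product of all
finite $p$-groups, and it retracts onto the diagonal copy of~$U_1$. Indeed,
fix a non-principal ultrafilter on the indices, and map $(x_j)_j$ to the
element of $U_1=\varprojlim_l U_1/U_l$ whose $l$-th component is the
ultralimit of the images of the $x_j$, $j\ge l$, in the finite group
$U_1/U_l$. The claim follows, since the bounded cohomology of a retract
injects into that of the ambient group.
\end{proof}

\subsection{The alternative}

\begin{prop}\label{prop:padic}
Let $P$ be a group that surjects onto a compact $p$-adic Lie group~$Q$ that
is not virtually solvable. Then $P$ is volume-rich.
\end{prop}

\begin{proof}
We use basic $p$-adic Lie theory~\cite[Chapter~III]{bourbaki}. The Lie
algebra~$\mathfrak q$ of~$Q$ is not solvable, since otherwise $Q$ would
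have a solvable open subgroup, of finite index by compactness. So the
quotient~$\mathfrak s$ of~$\mathfrak q$ by its radical is a non-zero
semisimple Lie algebra over~$\Q_p$.

The radical is invariant under automorphisms. Hence the adjoint
representation induces an analytic homomorphism $Q\to\Aut(\mathfrak s)$.
Its differential is surjective because all derivations of~$\mathfrak s$ are
inner. Therefore its image is open.

Choose a basis of~$\mathfrak s$, and let $k\subset\Q_p$ be the countable
field generated by the structure constants. The identity component~$\G$ of
the algebraic automorphism group of~$\mathfrak s$ is a non-trivial
connected semisimple $k$-subgroup of~$\GL_N$, where $N=\dim\mathfrak s$.
The image of the composition $P\to Q\to\GL_N(\Q_p)$ contains a non-empty
open subset of $\G(\Q_p)$. We conclude by Lemma~\ref{lem:generic} and
Proposition~\ref{prop:crit}.
\end{proof}

To pass from linear groups to $p$-adic Lie groups, we use the following
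embedding theorem.

\begin{thm}[Cassels~\cite{cassels}]\label{thm:cassels}
Let $F$ be a finitely generated field of characteristic~$0$ and let
$X\subset F\setminus\{0\}$ be finite. For infinitely many primes~$p$ there
is an embedding $F\to\Q_p$ that maps $X$ into~$\Z_p^\times$.
\end{thm}

Let $\Gamma$ be a finitely generated group of invertible $N\times N$
matrices in characteristic~$0$. We take for~$X$ the non-zero entries of a
finite symmetric generating set, and for~$F$ the field that they generate.
Then the embedding $F\to\Q_p$ maps $\Gamma$ injectively into $\GL_N(\Z_p)$.

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Virtually solvable groups are amenable as abstract groups, and hence
boundedly acyclic~\cite{vbc}. So (1) implies~(2). Clearly, (2) implies (3)
and~(4), and each of these implies~(5).

It remains to show that $P$ is volume-rich if it is not virtually solvable.
For compact $p$-adic Lie groups this is Proposition~\ref{prop:padic}. Let
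$P=\widehat\Gamma$, with $\Gamma$ finitely generated and linear in
characteristic~$0$. Then $\Gamma$ is not virtually solvable, because the
closure of a solvable subgroup of finite index would be solvable and of
finite index in~$P$. Embed $\Gamma$ into some $\GL_N(\Z_p)$ as above. Its
closure~$Q$ is a compact $p$-adic Lie group that is not virtually solvable.
As $Q$ is profinite, the inclusion of~$\Gamma$ extends to an epimorphism
$\widehat\Gamma\to Q$, and Proposition~\ref{prop:padic} applies.
\end{proof}

\section{Simplicial volume and completions}\label{sec:sv}

Let $v_3$ be the volume of a regular ideal hyperbolic tetrahedron. The
signed volume of geodesic tetrahedra with vertices in an orbit defines a
class $\nu\in H^3_b(\SL_2(\C))$ with $\|\nu\|\le v_3$. The holonomy of an
oriented closed connected hyperbolic $3$-manifold~$M$ lifts to
$\SL_2(\C)$~\cite{culler}. The pull-back of~$\nu$ evaluates on the
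fundamental class to $\vol(M)$, and $\vol(M)=v_3\cdot\|M\|$ by the theorem
of Gromov and Thurston~\cite{vbc}.

\begin{proof}[Proof of Theorem~\ref{thm:sv}]
We view $\Gamma$ as a subgroup of $\SL_2(\C)$ and let $F\subset\C$ be the
field generated by its matrix entries. By Theorem~\ref{thm:cassels}, for
infinitely many primes~$p$ there is an embedding $\kappa\colon F\to\Q_p$
with $\kappa(\Gamma)\subset\SL_2(\Z_p)$. Since $F$ is countable and
$|\Q_p|=\cc$, the map $\kappa^{-1}\colon\kappa(F)\to\C$ extends to an
embedding $\iota\colon\Q_p\to\C$. The class
$\nu_p:=\iota^*\nu\in H^3_b(\SL_2(\Z_p))$ then satisfies
\begin{equation}\label{eq:nu}
\|\nu_p\|\le v_3\quad\text{and}\quad\kappa^*\nu_p=\nu|_\Gamma.
\end{equation}

\emph{Ad~1.} The homomorphism $\kappa\colon\Gamma\to\SL_2(\Z_p)$ extends
to~$\widehat\Gamma$. By~\eqref{eq:nu}, the pull-back of~$\nu_p$
to~$\widehat\Gamma$ has semi-norm at most~$v_3$ and takes the value
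$v_3\cdot\|M\|$ on the image of~$[z]$. So this image has semi-norm at least
$\|M\|$. The reverse inequality holds because homomorphisms do not increase
the $\ell^1$-semi-norm.

\emph{Ad~2.} Assume that the claim fails for some~$C$. Let
$\Gamma_1\supset\Gamma_2\supset\cdots$ be a cofinal sequence of normal
subgroups of finite index, with projections
$q_j\colon\widehat\Gamma\to\Gamma/\Gamma_j$. For each~$j$ there are
simplices $\tau_{j,1},\dots,\tau_{j,C}\in\widehat\Gamma^4$ and real numbers
$t_{j,1},\dots,t_{j,C}$ with
\begin{equation}\label{eq:small}
\Bigl\|q_{j*}\Bigl(z+\sum_{l=1}^C t_{j,l}\cdot\partial\tau_{j,l}\Bigr)\Bigr\|_1<\|M\|.
\end{equation}
List the simplices of~$z$ and the $5C$ faces of the $\tau_{j,l}$ in a fixed
order. Call two positions in the list \emph{$j$-equivalent} if their
entries have the same image under~$q_j$. There are only finitely many
equivalence relations on the set of positions, and $\widehat\Gamma$ is
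compact and metrisable. After passing to a subsequence, the relation is
independent of~$j$, and each sequence $(\tau_{j,l})_j$ converges to some
$\tau_l\in\widehat\Gamma^4$.

Entries at equivalent positions have equal limits, since these limits agree
in every finite quotient. Fix one index~$j$ of the subsequence. The left
hand side of~\eqref{eq:small} is the sum, over the equivalence classes, of
the absolute values of the total coefficients. Additional coincidences
between simplices can only lower this sum. Therefore,
\[ \Bigl\|z+\sum_{l=1}^C t_{j,l}\cdot\partial\tau_l\Bigr\|_1<\|M\| \]
in $C_3(\widehat\Gamma)$, which contradicts the first part.

\emph{Ad~3.} Let $U$ be the kernel of $\SL_2(\Z_p)\to\SL_2(\F_p)$, which is
a pro-$p$ group. Let $M_p\to M$ be the covering associated with the
subgroup $\kappa^{-1}(U)$ of~$\Gamma$. Let $W$ be a compact oriented
cobordism between $M_p$ and~$N$ such that both inclusions are
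$\F_p$-homology equivalences.

The map $\pi_1(M_p)\to\pi_1(W)$ is bijective on $H_1(\,\cdot\,;\F_p)$ and
surjective on $H_2(\,\cdot\,;\F_p)$. By Stallings'
theorem~\cite{stallings}, a homomorphism of finitely generated groups with
these two properties induces an isomorphism of pro-$p$ completions. Hence
$\kappa\colon\pi_1(M_p)\to U$ extends to $\pi_1(W)$. Pulling back~$\nu_p$,
we obtain a bounded class~$\mu$ on~$W$ with $\|\mu\|\le v_3$. The
fundamental classes of $M_p$ and~$N$ agree in $H_3(W)$, so
\eqref{eq:nu} gives
\[ v_3\cdot\|M_p\|=\vol(M_p)=\langle\mu,[M_p]\rangle=\langle\mu,[N]\rangle\le v_3\cdot\|N\|.\qedhere \]
\end{proof}

\end{document}
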